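\documentclass[12pt]{article}
\usepackage[totalheight=23cm,totalwidth=17cm]{geometry}
\usepackage{amssymb,amsmath}
\newcommand{\dis}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\eI}{\epsilon_{\rm I}}
\newcommand{\eII}{\epsilon_{\rm II}}
\newcommand{\xI}{\xi_{\rm I}}

\begin{document}

\begin{center}
{\LARGE\bf Optimal bounds on slow-roll parameter\\[2mm] in stringy quintessence model with axions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Moving axions can make the Hubble slow-roll parameter $\epsilon$ smaller than the slope of the potential suggests. We derive lower bounds on the average of $\epsilon$ over e-folds which include this effect, and which hold for every expanding solution and any number of fields.
The first bound uses only the rates at which the potential and the kinetic terms decay along one modulus. The dependence on the other fields and the sign of the potential are arbitrary. The second, stronger bound applies when the potential is flat along the sector containing the axions. Both are saturated by exact solutions.
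For tree level Type IIB flux compactifications, with the K\"ahler moduli, the complex structure moduli, the dilaton and their axions all dynamical, the late time average of $\epsilon$ is at least $9/5$, and no period of acceleration lasts longer than $1.1$ e-folds.
In the model where only the volume modulus and the dilaton run away, $\epsilon$ converges to $2$, rather than $3$, whenever both axions move.
For Type IIA Calabi--Yau orientifolds with fluxes and O6-planes, we obtain the bound $(24\sqrt3-21)/13\simeq1.58$.
\end{abstract}

\section{Introduction}

Whether string theory can account for the observed acceleration of the universe is still unsettled. Constructions of metastable de Sitter (dS) vacua \cite{KKLT,LVS} balance terms of different orders, which is hard to arrange in the asymptotic region of the moduli space where the expansions are controlled \cite{DS}, and it has been conjectured that such vacua do not exist \cite{OOSV}. This has directed attention to quintessence driven by runaway moduli. There one meets no-go theorems on the slope of the potential. The potential slow-roll parameter $\epsilon_V$ is at least $3$ for the no-scale potential of Type IIB string theory \cite{CCPP}, and at least $27/13$ for Type IIA Calabi--Yau orientifolds \cite{HKTT}.

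The expansion of the universe, however, is governed by
\dis{\epsilon=-\frac{\dot H}{H^2},}
which need not be close to $\epsilon_V$ when the potential is steep. For canonical scalars with exponential potentials, the late time value of $\epsilon$ was bounded by Shiu, Tonioni and Tran \cite{STT1,STT2}. Seo \cite{Seo1} studied the volume modulus $\sigma$ and the dilaton $s$ in Type IIB string theory. For a modulus $u$ with the kinetic term $\dot u^2/(2\alpha^2u^2)$ and the potential $V_0/u^\beta$, the stable fixed point found there is $\epsilon=\min[3,\alpha^2\beta^2/2]$. This gives $\epsilon=3$ for $\sigma$, and the same value is obtained when $\sigma$ and $s$ roll together.

These results assume that the axions are at rest. Once the axion partner of $u$ moves, the trajectory bends, and for $\alpha^2\beta(\beta+2)>6$ there is a scaling solution with the smaller value $\epsilon=3\beta/(\beta+2)$ \cite{ST,RT,CDP}. For $\sigma$ this is $9/5$. Fixed points of this kind have been studied for one or several saxion--axion pairs \cite{BCDP,Revello,Seo2,Cusp}. The condition $\beta\geq1$, under which they do not accelerate, was recently related to trans-Planckian censorship and to the tension of axionic strings \cite{Cusp,CGV}. But an actual compactification has many more fields, with a complicated metric and potential, and its solutions need not approach any fixed point. It is then natural to ask how small $\epsilon$ can be along an arbitrary solution.

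Several works address general solutions. The bounds of \cite{STT3} allow many axions, with diagonal exponential kinetic terms and a positive potential independent of the axions. The lower bounds proved there concern ranges of the couplings in which the axions do not reduce $\epsilon$, so they do not cover the situation above. The late time classification of \cite{GHR} allows the potential to depend on the axion, but treats a single pair. Tonioni \cite{Tonioni} excluded cosmic horizons using a strengthened form of the higher dimensional strong energy condition. That theorem does not need a four-dimensional effective theory, but it leaves out sources violating the energy condition, such as orientifold planes, and it does not determine the smallest possible value of $\epsilon$.

In this article we determine that value for two classes of models. Since the fields can be released from rest, $\epsilon$ has no positive lower bound at a given instant. We therefore bound its average over the number of e-folds $N=\log a$,
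\dis{\langle\epsilon\rangle=\frac1{\Delta N}\int_{N_1}^{N_2}\epsilon\,dN=\frac{1}{\Delta N}\log\frac{H_1}{H_2},\qquad \Delta N=N_2-N_1,}
where the subscripts refer to two times $t_1<t_2$. In Sec.~\ref{Sec:Gen} we assume only that the potential decays at least as fast as $u^{-\beta}$, and that no kinetic term of the other fields decays faster than $u^{-2}$. We show that $\langle\epsilon\rangle\geq\eI-{\cal O}(1/\Delta N)$, uniformly in the initial conditions, where
\dis{\eI=\begin{cases}\dfrac{\alpha^2\beta^2}{2} & \text{for }\alpha^2\beta(\beta+4)\leq6,\\[3mm]
3-\dfrac{12}{\beta+2+\sqrt{(\beta+2)^2-6/\alpha^2}} & \text{for }\alpha^2\beta(\beta+4)>6.\end{cases}\label{eq:eI}}
In Sec.~\ref{Sec:Flat} we consider a non-negative potential which is flat along the sector containing the axions, as happens for the no-scale structure. Then $\eI$ is replaced by
\dis{\eII=\min\Big[\frac{\alpha^2\beta^2}{2},\ \frac{3\beta}{\beta+2}\Big].\label{eq:eII}}
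Neither value can be raised within its class. The entries of \eqref{eq:eII} are the known fixed point values, and what is new is that no solution goes below them, whatever the remaining fields do. The second line of \eqref{eq:eI} lies strictly below both entries. In Sec.~\ref{Sec:String} we apply the bounds to Type IIB and Type IIA compactifications.

Our derivations rely on monotonic functions, a standard tool in homogeneous cosmology \cite{HU}. A linear combination of $H$ and the velocity of the volume modulus, together with a completion of squares, is also used in the simplified proof in \cite{Tonioni}. Throughout, we work with homogeneous classical solutions of a two-derivative action and set $M_{\rm Pl}=1$. The statements on string models hold as long as the solution stays in the region where the action we specify is valid.

\section{Bound in generic multifield quintessence model}
\label{Sec:Gen}

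We take the metric $ds^2=-dt^2+a(t)^2d\vec x^{\,2}$, and consider a modulus $u>0$ together with any number of other scalars $y^a$,
\dis{S=\int d^4x\,a^3\Big(\frac{1}{2\alpha^2}\frac{\dot u^2}{u^2}+\frac12h_{ab}(u,y)\dot y^a\dot y^b-V(u,y)\Big).\label{eq:action}}
Here $\alpha>0$, the functions $h_{ab}$ and $V$ are smooth, and $h_{ab}$ is positive definite. We assume that for some $\beta>0$,
\dis{u\partial_uV\leq-\beta V,\qquad u\partial_uh_{ab}\geq-2h_{ab},\label{eq:cond}}
where the second inequality is one between quadratic forms.\footnote{The number $2$ only fixes the normalization of $u$, since replacing $u$ by a power of itself rescales $\alpha$ and $\beta$ with $\alpha\beta$ unchanged. In our normalization the axion partner of $u$ saturates the inequality.} These conditions are needed only along the trajectory, and $V$ may have either sign.

In terms of $\varphi=\frac1\alpha\log u$ and $T=\frac12h_{ab}\dot y^a\dot y^b$, the Einstein equations and the equation of motion of $u$ read
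\dis{&3H^2=\frac12\dot\varphi^2+T+V,\qquad \dot H=-\frac12\dot\varphi^2-T,\\
&\ddot\varphi+3H\dot\varphi=\alpha\beta V-2\alpha T+R,\label{eq:eom}}
where
\dis{R=\frac\alpha2\big(u\partial_uh_{ab}+2h_{ab}\big)\dot y^a\dot y^b-\alpha\big(u\partial_uV+\beta V\big)\geq0.\label{eq:R}}
We always consider time intervals on which $H>0$, and define $x=\dot\varphi/H$. Then
\dis{\epsilon=\frac{x^2}{2}+\frac{T}{H^2},\qquad \frac{V}{H^2}=3-\epsilon.\label{eq:eps}}
In particular, $|x|\leq\sqrt6$ when $V\geq0$, while $\epsilon>3$ when $V<0$.

\subsection{Lower bound on the slow-roll parameter}

For a constant $0<\xi<\sqrt6$, we define
\dis{L_\xi=\Big(3+\frac{\xi^2}{2}\Big)H-\xi\dot\varphi,\qquad \epsilon_\xi=\alpha\beta\xi-\frac{\xi^2}{2}.}
Whenever $V\geq0$, the quantity $L_\xi$ is comparable to $H$:
\dis{\frac12(\sqrt6-\xi)^2H\leq L_\xi\leq\frac12(\sqrt6+\xi)^2H.\label{eq:comp}}
Differentiating $L_\xi$ and eliminating $V$ by the first equation in \eqref{eq:eom}, we find
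\dis{\dot L_\xi=-(3-\epsilon_\xi)\Big(\frac12\dot\varphi^2+T\Big)+3\xi H\dot\varphi-3\alpha\beta\xi H^2+2\alpha\xi T-\xi R.}
We add $\epsilon_\xi HL_\xi$ to both sides. Since $\epsilon_\xi(3+\frac{\xi^2}{2})-3\alpha\beta\xi=-\frac{\xi^2}{2}(3-\epsilon_\xi)$, the terms in $H$ and $\dot\varphi$ form a square:
\dis{\dot L_\xi+\epsilon_\xi HL_\xi=-\frac{3-\epsilon_\xi}{2}(\dot\varphi-\xi H)^2-(3-\epsilon_\xi-2\alpha\xi)T-\xi R.\label{eq:id}}
Therefore $a^{\epsilon_\xi}L_\xi$ never increases, for either sign of $V$, provided
\dis{q(\xi)\equiv3-\epsilon_\xi-2\alpha\xi=3-\alpha(\beta+2)\xi+\frac{\xi^2}{2}\geq0.}

On $0\leq\xi\leq\alpha\beta$, the function $\epsilon_\xi$ increases, while $q$ decreases from $3$ to $3-\frac12\alpha^2\beta(\beta+4)$. The best choice is thus the largest $\xi$ in this range with $q(\xi)\geq0$, which we call $\xI$. If $\alpha^2\beta(\beta+4)\leq6$, it is $\xI=\alpha\beta$. Otherwise it is the smaller root of $q$,
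\dis{\xI=\frac{6}{\alpha(\beta+2)+\sqrt{\alpha^2(\beta+2)^2-6}}<\alpha\beta,}
for which $\epsilon_{\xI}=3-2\alpha\xI$. In both cases $0<\xI<\sqrt6$, and $\epsilon_{\xI}$ is the number $\eI$ in \eqref{eq:eI}, with $0<\eI<3$.

If $V\geq0$ at $t_1$ and at $t_2$, the monotonicity and \eqref{eq:comp} give $a_2^{\eI}H_2\leq C_{\rm I}\,a_1^{\eI}H_1$, where
\dis{C_{\rm I}=\Big(\frac{\sqrt6+\xI}{\sqrt6-\xI}\Big)^2.}
The restriction on the sign can be removed. Wherever $V<0$ we have $\epsilon>3>\eI$, so $a^{\eI}H$ decreases. This settles the case in which $V<0$ on all of $[t_1,t_2]$. Otherwise, we apply the inequality between the first and the last times in $[t_1,t_2]$ at which $V\geq0$, and use the decrease of $a^{\eI}H$ on the two remaining pieces. We have thus shown the following.

\medskip
\noindent{\bf Bound I.} {\it Under the conditions \eqref{eq:cond}, every solution satisfies, on every interval of expansion,}
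\dis{\frac{H_2}{H_1}\leq C_{\rm I}\Big(\frac{a_1}{a_2}\Big)^{\eI},\qquad\text{\it that is,}\qquad\langle\epsilon\rangle\geq\eI-\frac{\log C_{\rm I}}{\Delta N}.\label{eq:boundI}}

Since $\frac{d}{dt}a^{\eI}=\eI a^{\eI}H$, one more integration gives
\dis{a(t)\leq a_1\big[1+\eI C_{\rm I}H_1(t-t_1)\big]^{1/\eI}.\label{eq:a}}
For $\eI\geq1$, an ever expanding universe then has $\int^\infty dt/a=\infty$, so it has no future event horizon.

For $\eI>1$ we can also bound the duration of transient acceleration.\footnote{Limits on transient acceleration were obtained from higher dimensional energy conditions in \cite{SW}.} On an interval where $\epsilon\leq1$, the product $aH$ does not decrease and $|x|\leq\sqrt2$. Comparing $a^{\eI}L_{\xI}=a^{\eI-1}(aH)(3+\frac12\xI^2-\xI x)$ at the two ends, we find that the length of the interval satisfies
\dis{\Delta N_{\rm acc}\leq\frac{1}{\eI-1}\log\frac{6+\xI^2+2\sqrt2\,\xI}{6+\xI^2-2\sqrt2\,\xI}.\label{eq:acc}}

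\subsection{Saturation of the bound}
\label{Sec:Sat}

For $\alpha^2\beta(\beta+4)\leq6$, the value $\eI=\alpha^2\beta^2/2$ is attained by the familiar single field scaling solution for $V=V_0/u^\beta$. For $\alpha^2\beta(\beta+4)>6$, we put $m=\alpha\xI$, so that
\dis{\eI=3-2m=\beta m-\frac{m^2}{2\alpha^2},\qquad n\equiv\beta-\frac{m}{\alpha^2}>0.}
Consider one axion $v>0$ with the action
\dis{S=\int d^4x\,a^3\Big(\frac{\dot u^2+\dot v^2}{2\alpha^2u^2}-\frac{V_0}{u^\beta v^n}\Big),\qquad V_0>0,\label{eq:ex}}
which obeys \eqref{eq:cond} with $R=0$. We look for a solution with constant $v/u$, a type of trajectory which also appears in \cite{GHR}:
\dis{a=t^{1/\eI},\qquad u=u_0a^m,\qquad v=ru,\qquad r^2=\frac{2n\alpha^2}{m}.\label{eq:sol}}
Since $m(\beta+n)=2\eI$, the potential is proportional to $H^2$, and we choose $u_0$ such that $V=2mH^2$. We also have $x=m/\alpha$ and $T=nmH^2$, so both relations in \eqref{eq:eps} hold with $\epsilon=\eI$. The equation for $\varphi$ becomes $2m^2/\alpha=2\alpha m(\beta-n)$, which is the definition of $n$. Finally, as $a^3H/u\propto a^m$, the axion equation
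\dis{\frac{d}{dt}\Big(\frac{a^3\dot v}{\alpha^2u^2}\Big)=\frac{na^3V}{v}}
becomes $rm^2/\alpha^2=2nm/r$, which is the definition of $r$. Hence \eqref{eq:sol} is an exact solution, and $\eI$ is optimal for all $\alpha$ and $\beta$.

We can now tell exactly when \eqref{eq:cond} forbids a horizon. We have $\eI\geq1$ if and only if $\epsilon_\xi=1$ for some $0<\xi\leq\alpha\beta$ with $q(\xi)\geq0$. This means that $\alpha\beta=\frac1\xi+\frac\xi2$ for some $0<\xi\leq\min[\sqrt2,1/\alpha]$, or equivalently,
\dis{\beta\geq\begin{cases}\dfrac{\sqrt2}{\alpha}&\text{for }\alpha^2\leq\dfrac12,\\[3mm] 1+\dfrac{1}{2\alpha^2}&\text{for }\alpha^2\geq\dfrac12.\end{cases}\label{eq:crit}}
If \eqref{eq:crit} fails, the saturating solution has constant $\epsilon<1$, hence a horizon. The first line is the usual condition on the slope, so for $\alpha^2\leq\frac12$ no bending of the trajectory can evade it. For $\alpha^2>\frac12$, the second line is strictly stronger than both $\alpha\beta\geq\sqrt2$ and the condition $\beta\geq1$, which was derived in \cite{Cusp} for a potential independent of the axion.

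\subsection{Additional sources of energy}

We will need a version of the argument with a source term. Suppose that \eqref{eq:comp} holds and that $\dot L_\xi+\epsilon_\xi HL_\xi\leq c\rho$, where $c>0$ is a constant and $0\leq\rho\leq c'H_1^2(a_1/a)^{2\eta}$. Then
\dis{\frac{d}{dN}\big(a^{2\epsilon_\xi}L_\xi^2\big)=2a^{2\epsilon_\xi}\frac{L_\xi}{H}\big(\dot L_\xi+\epsilon_\xi HL_\xi\big)\leq c(\sqrt6+\xi)^2a^{2\epsilon_\xi}\rho.}
Integrating and using \eqref{eq:comp} again, we obtain
\dis{\frac{H_2^2}{H_1^2}\leq Ce^{-2\epsilon_\xi\Delta N}\Big(1+\int_0^{\Delta N}e^{2(\epsilon_\xi-\eta)N}dN\Big),\label{eq:source}}
where $C$ depends only on $\xi$, $c$ and $c'$. Thus $H$ decays at least as fast as $a^{-\min[\epsilon_\xi,\eta]}$, up to a factor $\sqrt{1+\Delta N}$ when $\epsilon_\xi=\eta$.

As a first application, let $V\geq0$ and add uncoupled fluids with $\rho_f\propto a^{-2\eta_f}$. Radiation, matter and negative spatial curvature correspond to $\eta_f=2$, $\frac32$ and $1$. The inequalities \eqref{eq:comp} still hold, and each fluid adds $[\alpha\beta\xi-(1+\frac{\xi^2}{6})\eta_f]\rho_f\leq\alpha\beta\xi\rho_f$ to the right-hand side of \eqref{eq:id}. If \eqref{eq:crit} holds, \eqref{eq:source} with $\xi=\xI$ gives $aH={\cal O}(\sqrt{1+\Delta N})$. Then $\int dt/a=\int dN/(aH)$ still diverges, so these fluids do not produce a horizon.

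\section{Bound in the presence of flat directions}
\label{Sec:Flat}

The solution \eqref{eq:sol} relies on the force which the potential exerts on the axion. We now suppose that the fields $y^a$ split into two sectors $\chi$ and $z$, and that the potential does not depend on the first:
\dis{&T=T_\chi+T_z=\frac12h^\chi_{ij}(u,\chi)\dot\chi^i\dot\chi^j+\frac12h^z_{kl}(u,z)\dot z^k\dot z^l,\qquad V=V(u,z)\geq0,\\
&u\partial_uV\leq-\beta V,\qquad -2h^\chi\leq u\partial_uh^\chi\leq0,\qquad u\partial_uh^z\geq0.\label{eq:condII}}
No isometry of either sector is required. These conditions imply \eqref{eq:cond}, and also $R\geq2\alpha T_z$.

For $\alpha^2\beta(\beta+4)\leq6$ we have $\eII=\eI$, and there is nothing more to show. We thus assume $\alpha^2\beta(\beta+4)>6$ and define
\dis{\Lambda=\alpha(\beta+2)>\sqrt6,\qquad \epsilon_*=\frac{3\beta}{\beta+2},\qquad x_*=\frac6\Lambda<\sqrt6,}
which satisfy $\epsilon_*\Lambda=3\alpha\beta$ and $3-\epsilon_*=\alpha x_*$. We first bound $T_\chi$, and then treat it as a source.

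The equations of motion of $\chi$ give
\dis{\dot T_\chi=-6HT_\chi-\frac{\alpha\dot\varphi}{2}\,\big(u\partial_uh^\chi_{ij}\big)\dot\chi^i\dot\chi^j.}
Since $|\dot T_\chi|\leq(6H+2\alpha|\dot\varphi|)T_\chi$, the energy $T_\chi$ vanishes either identically or nowhere. In the latter case, writing $x_+=\max[x,0]$, we have
\dis{\frac{d}{dN}\log\big(a^{\epsilon_*}\sqrt{T_\chi}\big)\leq\epsilon_*-3+\alpha x_+=\alpha(x_+-x_*).\label{eq:dT}}
Next, consider $\ell=\Lambda H-\dot\varphi$, which lies between $(\Lambda-\sqrt6)H$ and $(\Lambda+\sqrt6)H$. The terms in $T$ cancel in its derivative, and \eqref{eq:eom} gives $\dot\ell=-\alpha\dot\varphi^2+3H\dot\varphi-3\alpha\beta H^2-R$. Hence
\dis{\frac{d}{dN}\log\big(a^{\epsilon_*}\ell\big)=\alpha g(x)(x_*-x)-\frac{R}{H\ell},\qquad g(x)=\frac{x}{\Lambda-x}.\label{eq:dl}}
The quantity in \eqref{eq:dT} can grow only for $x>x_*$, and that in \eqref{eq:dl} only for $0<x<x_*$. To make one compensate for the other, we put $g_*=g(x_*)>0$ and define
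\dis{M=a^{\epsilon_*}\ell\,\big(a^{\epsilon_*}\sqrt{T_\chi}\big)^{g_*}.}
It satisfies
\dis{&\frac{d\log M}{dN}\leq-D(x)-\frac{R}{H\ell},\\
&D(x)=\begin{cases}\alpha\big(g(x)-g_*\big)(x-x_*)&\text{for }x\geq0,\\ \alpha\big(g_*x_*-g(x)(x_*-x)\big)&\text{for }x<0.\end{cases}\label{eq:dM}}
On $|x|\leq\sqrt6$, the function $g$ is strictly increasing and has the sign of $x$. Thus $D$ is continuous and positive, except that $D(x_*)=0$, and $M$ never increases. Using $\sqrt{T_\chi}\leq\sqrt3H\leq\sqrt3\,\ell/(\Lambda-\sqrt6)$, we find for $t\geq t_1$
\dis{\big(a^{\epsilon_*}\sqrt{T_\chi}\big)^{1+g_*}\leq\frac{\sqrt3\,M(t)}{\Lambda-\sqrt6}\leq\frac{\sqrt3\,M(t_1)}{\Lambda-\sqrt6}\leq\frac{\Lambda+\sqrt6}{\Lambda-\sqrt6}\big(\sqrt3\,a_1^{\epsilon_*}H_1\big)^{1+g_*}.}
Therefore
\dis{T_\chi\leq c'H_1^2\Big(\frac{a_1}{a}\Big)^{2\epsilon_*},\label{eq:Tchi}}
where $c'$ depends only on $\Lambda$. This also holds when $T_\chi$ vanishes identically.

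We now return to \eqref{eq:id}. Since $R\geq2\alpha T_z$, any $0<\xi<\sqrt6$ with $\epsilon_\xi\leq3$ gives
\dis{\dot L_\xi+\epsilon_\xi HL_\xi\leq2\alpha\xi T_\chi,}
so \eqref{eq:source} applies with $\eta=\epsilon_*$. It remains to choose $\xi$. If $\alpha^2\beta(\beta+2)>6$, then $x_*<\alpha\beta$, and at $\xi=x_*$ we have $\epsilon_\xi>\frac12\alpha\beta x_*=\epsilon_*$. As $\epsilon_\xi$ vanishes at $\xi=0$ and $\epsilon_*<3$, some $\xi\in(0,x_*]$ satisfies $\epsilon_*<\epsilon_\xi\leq3$, and the decay rate of $H$ is at least $\epsilon_*$. If $\alpha^2\beta(\beta+2)\leq6$, we take $\xi=\alpha\beta<\sqrt6$. Then $\epsilon_\xi=\alpha^2\beta^2/2\leq\epsilon_*$, with equality only for $\alpha^2\beta(\beta+2)=6$. This establishes our second result.

\medskip
\noindent{\bf Bound II.} {\it Under the conditions \eqref{eq:condII}, every expanding solution satisfies}
\dis{\frac{H_2}{H_1}\leq C_{\rm II}\Big(\frac{a_1}{a_2}\Big)^{\eII},\label{eq:boundII}}
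{\it where $\eII$ is given by \eqref{eq:eII} and $C_{\rm II}$ depends only on $\alpha$ and $\beta$. In the marginal case $\alpha^2\beta(\beta+2)=6$, the right-hand side is multiplied by $\sqrt{1+\Delta N}$.}
\medskip

The exponent is optimal. A single saxion--axion pair with $V=V_0/u^\beta$ satisfies \eqref{eq:condII}, and it has a solution with constant $\epsilon=\eII$. This is the scaling solution of \cite{ST} for $\alpha^2\beta(\beta+2)>6$, and the one with the axion at rest otherwise. Moreover, Bound II shows that within the class \eqref{eq:condII}, the two conditions $\alpha\beta\geq\sqrt2$ and $\beta\geq1$ exclude a horizon for all solutions.

\section{Volume modulus and dilaton runaways with axions}
\label{Sec:String}

To apply the bounds, we bring the supergravity kinetic term into the form \eqref{eq:action}. Consider chiral fields $\theta^i+iw^i$ with $K=-\log P(w)$, where $P$ is homogeneous of degree $p$. The kinetic term is $\frac14K_{ij}(\dot w^i\dot w^j+\dot\theta^i\dot\theta^j)$, where the indices on $K$ denote derivatives with respect to $w$. Homogeneity gives
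\dis{K_iw^i=-p,\qquad K_{ij}w^j=-K_i,\qquad K_{ijk}w^iw^j=2K_k.\label{eq:hom}}
We write $w^i=u\hat w^i$ with $u=P^{1/p}$, so that $P(\hat w)=1$. The mixed term between $u$ and $\hat w$ is proportional to $K_{ij}(\hat w)\hat w^id\hat w^j=-dK(\hat w)=0$. The kinetic term therefore becomes
\dis{\frac p4\frac{\dot u^2}{u^2}+\frac14K_{ij}(\hat w)\Big(\dot{\hat w}^i\dot{\hat w}^j+\frac{\dot\theta^i\dot\theta^j}{u^2}\Big).\label{eq:kin}}
For any $P$ we thus have $\alpha^2=2/p$, and the metric of $\chi=(\hat w,\theta)$ satisfies $-2h^\chi\leq u\partial_uh^\chi\leq0$. The values obtained below are collected in Table~\ref{Tab}.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c|c}
Runaway direction & $(\alpha^2,\beta)$ & $\alpha^2\beta^2/2$ & $\eII$ & $\eI$\\ \hline
IIB volume modulus & $(\frac23,3)$ & $3$ & $\frac95$ & $\frac53$\\
IIB dilaton & $(2,1)$ & $1$ & $1$ & $4\sqrt6-9\simeq0.80$\\
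IIB volume modulus and dilaton & $(\frac12,4)$ & $4$ & $2$ & $2\sqrt6-3\simeq1.90$\\
IIA volume modulus and dilaton & $(\frac6{13},3)$ & $\frac{27}{13}$ & -- & $\frac{24\sqrt3-21}{13}\simeq1.58$
\end{tabular}
\end{center}
\caption{The lower bound $\alpha^2\beta^2/2$ on $\epsilon_V$, compared with the lower bounds on the late time average of $\epsilon$. The value $\eII$ requires \eqref{eq:condII}, while $\eI$ allows any dependence of the potential on the axions.}
\label{Tab}
\end{table}

\subsection{Volume modulus}

Consider the closed string moduli of a Type IIB O3/O7 Calabi--Yau orientifold with $h^{1,1}_-=0$, at tree level and with negligible warping. For any three-form fluxes, the no-scale structure gives \cite{GKP,GL1}
\dis{K=-2\log{\cal V}(w)+\hat K(z),\qquad V=\frac{U(z)}{{\cal V}^2},\qquad U\geq0.}
Here $w^i$ are the four-cycle volumes, $z$ stands for the axio-dilaton and the complex structure moduli, and $P={\cal V}^2$ has degree $3$. With $u=\sigma={\cal V}^{2/3}$, the conditions \eqref{eq:condII} hold for $(\alpha^2,\beta)=(\frac23,3)$. Hence
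\dis{\langle\epsilon\rangle\geq\frac95-\frac{\log C_{\rm II}}{\Delta N},\qquad a(t)={\cal O}(t^{5/9}).\label{eq:IIB}}
The constant $C_{\rm II}$ is the same for all Hodge numbers, intersection numbers, fluxes and initial conditions. No modulus is assumed to be stabilized, so the fields $z$ may oscillate, run away or move irregularly. In addition, \eqref{eq:acc} with $\xI^2=\frac23$ and $\eI=\frac53$ gives
\dis{\Delta N_{\rm acc}\leq\frac32\log\frac{5+\sqrt3}{5-\sqrt3}<1.1.}

The value $9/5$ is attained in any such compactification in which $U$ has a critical point with $U>0$ (see \cite{SS} for examples). We place $z$ at that point, keep $\hat w$ constant, and set $\theta^i=\theta(t)\hat w^i$. By \eqref{eq:hom}, the force which the axions exert on $\hat w$ is proportional to $K_k$, which vanishes on directions tangent to $P=1$. The axion equations reduce to the conservation of $a^3\dot\theta/\sigma^2$. The system is thus consistently truncated to a single pair, which has the scaling solution of \cite{ST}.

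We may also add non-negative terms to the potential, with arbitrary dependence on $\hat w$, $\theta$ and $z$, while keeping the kinetic terms. If they satisfy \eqref{eq:cond} with $\beta=3$, Bound I gives $\eI=5/3$ with $C_{\rm I}=4$. The saturating solution \eqref{eq:sol} is then $V\propto\sigma^{-3}\theta^{-2}$, $a\propto t^{3/5}$, $\theta=2\sigma\propto t^{2/5}$. If they decay only as $\sigma^{-2}$, like the energy of an anti-D3-brane in a throat \cite{KKLMMT}, we take $\beta=2$ and obtain $\eI=(4\sqrt7-7)/3\simeq1.19$, which still excludes a horizon.

\subsection{Dilaton}

Suppose next that the K\"ahler moduli are fixed and $V=U(z)/s$ with $U\geq0$, where $z$ now denotes the complex structure moduli only. Then $(\alpha^2,\beta)=(2,1)$, which is the marginal case of Bound II with $\eII=1$. The value $1$ found in \cite{Seo1} therefore survives as a lower bound when the axion and $z$ move, and there is no horizon. This conclusion depends on the flatness of the axion direction, since \eqref{eq:crit} would require $\beta\geq5/4$. Indeed, the model \eqref{eq:ex} with the same $\alpha$ and $\beta$ accelerates forever with $\epsilon=4\sqrt6-9$. We do not claim that this model arises from string theory.

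The four-dimensional dilaton, $u=(s{\cal V}^2)^{1/4}$, behaves differently because it has $p=4$. Suppose that $V=\sum_{k\geq2}V_k(y)u^{-k}$ is a finite sum with $V_k\geq0$ for $k>2$, the sign of $V_2$ being arbitrary. Then \eqref{eq:cond} holds for $(\alpha^2,\beta)=(\frac12,2)$, and $\eI=1$. This extends the dilaton obstruction of \cite{STT1} to moving Ramond--Ramond axions, on which the coefficients $V_k$ may depend in any way.

\subsection{Simultaneous runaway}

When $V=U(z)/(s{\cal V}^2)$ with $U\geq0$, we take $P=s{\cal V}^2$, so that $(\alpha^2,\beta)=(\frac12,4)$ and $\eII=\epsilon_*=2$. For the two-field model of \cite{Seo1} we can go further and find the limit of $\epsilon$ itself. With the axions restored, its action is
\dis{S=\int d^4x\,a^3\Big(\frac34\frac{\dot\sigma^2+\dot\theta_\sigma^2}{\sigma^2}+\frac14\frac{\dot s^2+\dot\theta_s^2}{s^2}-\frac{V_0}{\sigma^3s}\Big),\qquad V_0>0,}
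and $u^4=\sigma^3s$. The variables $X_\sigma=\dot\sigma/(H\sigma)$ and $Y_\sigma=\dot\theta_\sigma/(H\sigma)$, together with their analogues for $s$, obey
\dis{&\frac{dX_i}{dN}=(3-\epsilon)(2-X_i)-Y_i^2,\qquad \frac{dY_i}{dN}=(X_i+\epsilon-3)Y_i,\\
&\epsilon=\frac34(X_\sigma^2+Y_\sigma^2)+\frac14(X_s^2+Y_s^2)\leq3.\label{eq:XY}}
Thus an expanding solution exists for all later $N$, and these variables are bounded together with their derivatives.

The momenta $J_\sigma=\frac32a^3\dot\theta_\sigma/\sigma^2$ and $J_s=\frac12a^3\dot\theta_s/s^2$ are conserved. Suppose that both are nonzero, and let $c_1,c_2,\dots$ denote positive constants depending on the solution. Since a sum of two positive numbers exceeds any weighted geometric mean of them,
\dis{T_\chi\geq\frac{1}{a^6}\Big(\frac{J_\sigma^2\sigma^2}{3}+J_s^2s^2\Big)\geq c_1\frac{u^2}{a^6},\qquad 3H^2\geq V^{1/3}T_\chi^{2/3}\geq\frac{c_2}{a^4}.\label{eq:lower}}
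On the other hand, Bound II gives $V\leq3H^2\leq c_3a^{-4}$. The last inequality in \eqref{eq:lower} then implies $T_\chi\geq c_4a^{-4}$. Hence $M$ is bounded below by a positive constant, and \eqref{eq:dM} shows that
\dis{\int^\infty\Big(D(x)+\frac{R}{H\ell}\Big)dN<\infty.}

We now use Barbalat's lemma, which states that a uniformly continuous function whose integral over a half-line converges tends to zero. The integrand is a continuous function of the bounded variables $X_i$ and $Y_i$, which have bounded derivatives, so it is uniformly continuous in $N$. As both of its terms are non-negative, $x\to x_*$ and $R/H^2\to0$. Since $x$ converges and $d^2x/dN^2$ is bounded, the lemma also gives $dx/dN\to0$. Meanwhile, \eqref{eq:eom} and \eqref{eq:eps} yield
\dis{\frac{dx}{dN}=(\epsilon_*-\epsilon)(\Lambda-x)+\alpha x(x-x_*)+\frac{R}{H^2}.}
Since $\Lambda>x_*$, we conclude that
\dis{\lim_{t\to\infty}\epsilon=2\qquad\text{whenever}\qquad J_\sigma J_s\neq0.}
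The fixed point with $\epsilon=2$ is known \cite{Seo2} (see also \cite{Revello}). Although it was not identified as stable in \cite{Seo2}, we see that $\epsilon$ approaches this value for all initial data outside a set of measure zero. In particular, the limit $\epsilon=3$ of \cite{Seo1} can occur only if an axion momentum vanishes exactly.

\subsection{Type IIA compactification}

Since Bound I does not require $V\geq0$, it applies to massive Type IIA Calabi--Yau orientifolds with fluxes, D6-branes and O6-planes. At large volume and weak coupling, the closed string moduli have $K=-\log P_1-\log P_2$. Here $P_1$ has degree $3$ in the K\"ahler saxions, and $P_2$ has degree $4$ in the saxions of the dilaton and complex structure sector \cite{GL2}. In terms of $u_1=P_1^{1/3}$ and $u_2=P_2^{1/4}$, the potential is \cite{HKTT}
\dis{V=\frac{A_H}{u_1^3u_2^2}+\sum_{k=0,2,4,6}\frac{A_k}{u_1^{k-3}u_2^4}+\frac{A_{\rm D6}-A_{\rm O6}}{u_2^3},}
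where the coefficients $A$ are non-negative functions of the remaining moduli, including the axions.

We define $u$ and $\omega$ by $u_1=u^{1/3}e^{4\omega}$ and $u_2=ue^{-\omega}$. By \eqref{eq:kin}, their kinetic terms are
\dis{\frac34\frac{\dot u_1^2}{u_1^2}+\frac{\dot u_2^2}{u_2^2}=\frac{13}{12}\frac{\dot u^2}{u^2}+13\,\dot\omega^2,}
so $\alpha^2=6/13$. The kinetic matrices of the two sets of axions scale as $u^{-2/3}$ and $u^{-2}$, and those of the other fields do not depend on $u$. The terms $A_k$ in the potential scale as $u^{-3-k/3}$, and all the others, including the negative one, scale exactly as $u^{-3}$. Thus \eqref{eq:cond} holds with $\beta=3$, and during expansion
\dis{\langle\epsilon\rangle\geq\frac{24\sqrt3-21}{13}-\frac{\log C_{\rm I}}{\Delta N},\qquad \Delta N_{\rm acc}<1.6.}
The no-go theorem of \cite{HKTT}, which bounds the slope of the potential, is thereby extended to the expansion history. No trajectory in these models, however rapidly it turns, gives a long period of acceleration or an ever expanding universe with a horizon.

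\section{Conclusions}

We have obtained two optimal lower bounds on the average of the Hubble slow-roll parameter in the presence of moving axions. They depend only on the two numbers $\alpha$ and $\beta$ which characterize one runaway direction, and they require no knowledge of the fixed points of the full system. For the Type IIB no-scale potential, the value $3$ found with the axions at rest is replaced by $9/5$, and no motion of the other moduli can reduce it further. When the potential may depend on the axions, the optimal value is \eqref{eq:eI}, and \eqref{eq:crit} is the precise condition under which the two decay rates exclude a horizon.

Optimality here refers to the classes \eqref{eq:cond} and \eqref{eq:condII}. The Type IIB value $9/5$ is attained by the flux potential itself when $U$ has a positive critical point, but we have not shown that the Type IIA value is attained by any choice of fluxes. Likewise, the potential in \eqref{eq:ex} is neither periodic nor polynomial in the axion, so either property might lead to a bound stronger than $\eI$. Finally, the negative corrections used to stabilize the K\"ahler moduli in \cite{KKLT,LVS} violate \eqref{eq:cond}. Our results show that in the Type IIB flux models and the Type IIA models above, lasting acceleration requires such a violation, and cannot be obtained from the motion of the axions alone.

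\end{document}
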